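\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{TRACE FORMS AND NOETHER'S PROBLEM \\
FOR $\widehat{S_4}$ AND $\widehat{S_5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field with $\ch k\ne 2$ such that $k(\zeta_8)/k$ is cyclic,
and let $k(G)$ be the invariant field of the regular representation of a
finite group $G$. Kang and Zhou proved that $k(\widehat{S_4})$ is
$k$-rational if $\ch k\ne 3$, and that $k(\widehat{S_5})$ is $k$-rational
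if $\ch k=0$. We give a short proof which treats the two double covers
together, needs no machine computation, and works in every characteristic
other than $2$. It rests on a choice of generators of the field of
symmetric functions in which the trace form depends on only two variables.
\end{abstract}

\section{Introduction}

Let $k$ be a field. A finitely generated extension of $k$ is
\emph{$k$-rational}, or \emph{rational over $k$}, when it is purely
transcendental. A finite group $G$ permutes independent variables $x_g$
($g\in G$) by the rule $h\cdot x_g=x_{hg}$, and we write
$k(G)=k(x_g:g\in G)^G$. Noether's problem is to decide when $k(G)$ is
$k$-rational. We consider it for double covers of $S_n$, that is, for
central extensions of $S_n$ by $\{\pm1\}$.

\begin{defn}[see \cite{GMS}]
Let $n\ge4$. There are two double covers of $S_n$ in which a product of
two disjoint transpositions has lifts of order $4$. We write
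$\widehat{S_n}$ for the one in which transpositions have lifts of order
$4$, and $\widetilde{S_n}$ for the one in which they have lifts of
order $2$.
\end{defn}

Over $\mathbb{Q}$ the answer for $\widehat{S_4}$ and $\widehat{S_5}$ is
negative.

\begin{theorem}[Serre {\cite[p.~90]{GMS}}]\label{t:neg}
Neither $\mathbb{Q}(\widehat{S_4})$ nor $\mathbb{Q}(\widehat{S_5})$ is
$\mathbb{Q}$-rational.
\end{theorem}

Plans \cite{Pl1,Pl2} obtained a positive answer for fields of
characteristic $0$ containing $\sqrt{-1}$. This was extended as follows.

\begin{theorem}[Kang and Zhou {\cite[Theorem 1.4]{KZ}}]\label{t:KZ}
Suppose that $\ch k\ne2,3$ and that $k(\zeta_8)/k$ is cyclic. Then
$k(\widehat{S_4})$ is $k$-rational. In characteristic $0$ the same holds
for $k(\widehat{S_5})$.
\end{theorem}

The proof in \cite{KZ}, which is the only earlier one we know,
distinguishes four cases according to which of $-1$, $2$, $-2$ are
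squares in $k$. Its main part computes the invariants of $4$-dimensional
representations by long chains of substitutions, partly by computer. The
assertion on $\widehat{S_5}$ is then deduced from a reduction theorem of
Plans \cite[Theorem 11]{Pl2}. Our aim is a simpler proof, which also
gives a slightly stronger statement.

\begin{theorem}\label{t:main}
Suppose that $\ch k\ne2$ and that $k(\zeta_8)/k$ is cyclic. Then
$k(\widehat{S_4})$ and $k(\widehat{S_5})$ are $k$-rational.
\end{theorem}

Here is the idea. The field $k(\widehat{S_n})$ is a generic splitting
field of a Brauer class $\alpha$ over the field $K$ of symmetric
functions in $n$ variables. For $n=4,5$, linear algebra provides
independent generators $a,d,\dots$ of $K$ such that
\[
\alpha=(a,1-d)+(-1,-1)+(2,d).
\]
The hypothesis on $k$ kills one of the last two terms. Splitting $\alpha$
then means identifying two quaternion algebras. This is expressed by
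three equations, and each of them is linear in one of the variables.

The passage from $k(G)$ to a Brauer class is due to Saltman (see
\cite[Proposition 7]{Pl2}), and the formula relating this class to the
trace form is Serre's \cite{Se}. Trace forms of small rank are described
in \cite[Chapter IX]{GMS}; what we need in addition is a description in
terms of independent generators of $K$. We obtain it from the
Calogero--Moser matrix $L=(1/(z_i-z_j))$, which also occurs in Mestre's
construction \cite{Me}. Our proof of generation is adapted from Scavia,
Tschinkel and Zhang \cite[Proposition 3]{STZ}, who use the matrix
$L\cdot\diag(z_i)$ to solve Noether's problem for $A_n$. It reflects the
known symmetry between $L$ and $\diag(z_i)$ \cite{Wi}. We use $L$ itself
because it is skew-adjoint for the trace form, and so yields the whole
form.

Section 2 states the two general theorems that we quote and proves
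Saltman's reduction. Section 3 constructs the generators of $K$, and
Section 4 proves Theorem \ref{t:main}. No result of \cite{KZ,Pl1,Pl2,STZ}
is assumed. Section 5, which is not needed for Theorem \ref{t:main},
applies the same argument to some other fields and groups.

All fields below have characteristic $\ne2$, and $\zeta_8$ is a primitive
$8$-th root of unity. The symbol $(x,y)$ denotes a quaternion algebra and
also its class in the Brauer group, which is written additively. It is
symmetric and bilinear on square classes, and $(x,-x)=(x,1-x)=0$. In
particular $(x,x)=(x,-1)$ and $(2,-1)=0$. For a quadratic form
$q\simeq\langle a_1,\dots,a_n\rangle$ we put
$w_2(q)=\sum_{i<j}(a_i,a_j)$.

\section{Preliminaries}

Let $f$ be a separable polynomial of degree $n\ge4$ over a field $K$,
with splitting field $E$, so that $\Gal(E/K)\subset S_n$. The \emph{trace
form} of $f$ is the quadratic form $x\mapsto\Tr(x^2)$ on $K[T]/(f)$. For
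a double cover $G$ of $S_n$, let $\alpha(G)$ be the image of the class of
$G$ under
\[
H^2(S_n,\{\pm1\})\to H^2(\Gal(E/K),E^\times)\subset\Br(K).
\]

\begin{theorem}[Serre {\cite[Th\'eor\`eme 1]{Se}}]\label{t:Serre}
If $q$ is the trace form of $f$ and $d$ is its determinant, then
\[
\alpha(\widetilde{S_n})=w_2(q)+(2,d),\qquad
\alpha(\widehat{S_n})=w_2(q)+(-2,d).
\]
\end{theorem}

The two formulas are equivalent: the classes of the two covers differ by
the cup square of the sign character, whose image is $(d,d)=(-1,d)$.

\begin{theorem}[Ch\^atelet, Roquette; see {\cite[Chapter 5]{GS}} and
\cite{Ro}]\label{t:SB}
Let $\alpha\in\Br(K)$, and let $X$ be the Severi--Brauer variety of the
division algebra in $\alpha$, so that $\dim X+1$ is the index of
$\alpha$.

{\rm(1)} The field $K(X)$ splits $\alpha$, and $X$ becomes a projective
space over every field that splits $\alpha$.

{\rm(2)} The function field of any Severi--Brauer variety of class
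$\alpha$ is rational over $K(X)$.
\end{theorem}

From now on $z_1,\dots,z_n$ are independent variables over $k$,
\[
E=k(z_1,\dots,z_n),\qquad K=E^{S_n},\qquad f=\prod_i(T-z_i),
\]
and $q$ is the trace form of $f$.

\begin{lemma}[Saltman]\label{l:Saltman}
Let $G$ be a double cover of $S_n$, and let $X$ be the Severi--Brauer
variety of the division algebra in $\alpha(G)$. Then $k(G)$ is rational
over $K(X)$.
\end{lemma}

\begin{proof}
We use Galois descent in its simplest form: if a finite group acts
faithfully on a field and semilinearly on a vector space over it, then
the space has a basis of fixed vectors.

Choose a lift $g_\sigma\in G$ of each $\sigma\in S_n$, and write
$g_\sigma g_\tau=\gamma(\sigma,\tau)g_{\sigma\tau}$ with
$\gamma(\sigma,\tau)=\pm1$. Replace the $x_g$ by the variables
\[
u_\sigma=x_{g_\sigma}+x_{-g_\sigma},\qquad
y_\sigma=x_{g_\sigma}-x_{-g_\sigma}.
\]
Then $G$ permutes the $u_\sigma$ through $S_n$, the element $-1$ negates
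the $y_\sigma$, and $g_\sigma\cdot y_\tau=\gamma(\sigma,\tau)y_{\sigma\tau}$.
Embed $E$ equivariantly by $z_i=\sum_{\sigma(1)=i}u_\sigma$. The $E$-span
of $1$ and the $u_\sigma$ has a fixed basis $1,t_1,\dots,t_{n!-n}$. Hence
$k(G)$ is rational over $E(y_\sigma:\sigma\in S_n)^G$.

Put $N=E(y_\sigma/y_1:\sigma\in S_n)$. The fixed field of $-1$ in
$N(y_1)$ is $N(y_1^2)$. The line $Ny_1^2$ is stable under $S_n$, so it
contains a fixed element $t\ne0$, and $N(y_1)^G=N^{S_n}(t)$. Finally, $N$
is the function field of $\mathbb{P}^{n!-1}_E$, with the Galois action
twisted by a projective representation whose factor set is $\gamma$.
Therefore $N^{S_n}$ is the function field of a Severi--Brauer variety of
class $\alpha(G)$, and Theorem \ref{t:SB}(2) applies.
\end{proof}

\section{The trace form of the general polynomial}

\begin{theorem}\label{t:trace}
Let $m=\lfloor n/2\rfloor$. There is a separable polynomial
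\[
P=T^n+c_1T^{n-2}+\dots+c_mT^{n-2m}\in K[T]
\]
with the following properties.

{\rm(1)} The form $q$ is isometric to the form
$\varphi\mapsto\Tr_{R/K}\bigl(\varphi(-T)\varphi(T)\bigr)$ on
$R=K[T]/(P)$.

{\rm(2)} The elements $c_1,\dots,c_m$ are part of a system of $n$
algebraically independent generators of $K$ over $k$.
\end{theorem}

\begin{proof}
Let $V$ be the $K$-space of column vectors $v\in E^n$ such that
$\sigma(v_i)=v_{\sigma(i)}$ for all $\sigma\in S_n$ and all $i$. The map
$v\mapsto v_1$ identifies $V$ with $K(z_1)\simeq K[T]/(f)$, and it
identifies the form $v^tv$ with $q$. A $K$-basis of $V$ is an $E$-basis
of $E^n$.

Put $e=(1,\dots,1)^t\in V$, $J=ee^t$ and $D=\diag(z_1,\dots,z_n)$. Define
a skew-symmetric matrix $L$ by
\[
L_{ii}=0,\qquad L_{ij}=\frac1{z_i-z_j}\quad(i\ne j).
\]
The matrices $J$, $D$, $L$ map $V$ into itself, and
\begin{equation}\label{e:comm}
DL-LD=J-I.
\end{equation}
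Multiply \eqref{e:comm} by a polynomial $\varphi(L)$ and take traces. The
left side gives $0$, so
\begin{equation}\label{e:moment}
e^t\varphi(L)e=\tr\varphi(L).
\end{equation}
Let $P\in K[T]$ be the characteristic polynomial of $L$. It has the
required shape because $L^t=-L$.

\medskip
Step 1. We check by specialization that $P$ is separable. Substitute
$z_{2i-1}=s^i$ and $z_{2i}=s^i+1/r_i$, where $s,r_1,\dots,r_m$ are
indeterminates, and evaluate at $s=\infty$. Then $L$ becomes block
diagonal and $P$ becomes $T^{n-2m}\prod_i(T^2+r_i^2)$, which is
separable. So the discriminant of $P$ is not zero.

\medskip
Step 2. Consider the map $R\to V$, $\varphi\mapsto\varphi(L)e$. By
\eqref{e:moment},
\[
(\varphi(L)e)^t\,\psi(L)e=\tr\bigl(\varphi(-L)\psi(L)\bigr)
=\Tr_{R/K}\bigl(\varphi(-T)\psi(T)\bigr).
\]
The last pairing is nondegenerate, since $P$ is separable and
$T\mapsto-T$ is an automorphism of $R$. So the map is injective, hence
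bijective. This proves (1), and shows that $e,Le,\dots,L^{n-1}e$ is a
basis of $V$.

\medskip
Step 3. Put $b_j=\tr(DL^j)\in K$ for $0\le j<n$. For odd $j$ the matrix
$L^j$ has zero diagonal, so $b_j=0$. Let $K_0\subset K$ be generated over
$k$ by the $m$ elements $c_i$ and the $n-m$ elements $b_j$ with $j$ even.
As $K$ has transcendence degree $n$, assertion (2) will follow from
$K_0=K$.

In the basis $e,Le,\dots,L^{n-1}e$, the operator $L$ is the companion
matrix of $P$, and $J(L^je)=(\tr L^j)\,e$ by \eqref{e:moment}. Thus both
have matrices over $K_0$. In this basis, the conditions
\[
ML-LM=J-I,\qquad \tr(ML^j)=b_j\quad(0\le j<n)
\]
on a $K$-linear operator $M$ of $V$ form a linear system with
coefficients in $K_0$. One solution is $D$, and there is no other.
Indeed, the difference of two solutions commutes with $L$, so it equals
$\varphi(L)$ for some $\varphi\in R$, because $e$ is a cyclic vector.
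Then $\Tr_{R/K}(\varphi T^j)=0$ for $0\le j<n$, which forces $\varphi=0$.

It follows that the matrix of $D$ in this basis has entries in $K_0$. Its
characteristic polynomial is $f$, whose coefficients generate $K$. Hence
$K_0=K$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $n=4$ or $5$, and put $\alpha=\alpha(\widehat{S_n})$.

\medskip
Step 1. We compute $\alpha$. In Theorem \ref{t:trace} we have $m=2$. Put
$a=-c_1/2$ and $d=a^2/c_2$. Then
\[
K=k'(a,d),\qquad P=T^{n-4}(T^4-2aT^2+a^2/d),
\]
where $k'$ is $k$-rational and $a,d$ are algebraically independent over
$k'$.

For $n=5$ the factor $T$ of $P$ contributes $\langle1\rangle$ to $q$. The
algebra defined by the quartic factor is $R_0\oplus R_0T$, where $u=T^2$
and $R_0=K[u]/(u^2-2au+a^2/d)$. On it the form is
\begin{equation}\label{e:split}
x+yT\longmapsto 2\Tr_{R_0/K}(x^2)+2\Tr_{R_0/K}(-uy^2).
\end{equation}
Modulo squares, $R_0$ has discriminant $d(d-1)$ and $-u$ has norm $d$. So
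the two binary forms in \eqref{e:split} have determinants $d(d-1)$ and
$d-1$. Their values at $1$ are $4$ and $-4a$. Hence
\[
q\simeq(n-3)\langle1\rangle\perp\langle -a,\ a(1-d),\ d(d-1)\rangle .
\]
This form has determinant $d$, and
\begin{align*}
w_2(q)&=(-a,a(1-d))+(d-1,d(d-1))\\
&=(-a,1-d)+(d-1,-d)=(a,1-d)+(-1,-d).
\end{align*}
The last equality uses $(d-1,-d)=(-1,-d)+(1-d,-1)$. By Theorem
\ref{t:Serre},
\begin{equation}\label{e:alpha}
\alpha=(a,1-d)+(-1,-1)+(2,d).
\end{equation}

Since $k(\zeta_8)=k(\sqrt{-1},\sqrt2)$ is cyclic over $k$, one of $2$,
$-1$, $-2$ is a square in $k$. If $2$ is a square, then $(2,d)=0$.
Otherwise $(-1,-1)=(-1,-2)=0$. Taking $Q=(-1,-1)$ or $Q=(2,d)$
accordingly, we get
\begin{equation}\label{e:two}
\alpha=(a,1-d)+Q,\qquad Q=(\lambda,\mu),\quad
\lambda\in k^\times,\quad \mu=\mu_0+\mu_1d\ne0,
\end{equation}
with $\mu_0,\mu_1\in k$. The rest of the proof uses only \eqref{e:two}.

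\medskip
Step 2. We construct a $k$-rational splitting field of $\alpha$. Let $Y$
be the $K$-variety of algebra isomorphisms $(a,1-d)\to Q$. It has a point
over a field $F\supset K$ if and only if $F$ splits $\alpha$. In that
case $Y_F\simeq\operatorname{Aut}(Q_F)=\mathrm{PGL}_1(Q_F)$ by the
Skolem--Noether theorem, and this is an open subset of
$\mathbb{P}(Q_F)=\mathbb{P}^3_F$. In particular $Y$ is geometrically
integral of dimension $3$.

A point of $Y$ is a pair of anticommuting pure quaternions $\xi,\eta$ of
$Q$ with $\xi^2=a$ and $\eta^2=1-d$. So $K(Y)$ is generated over $K$ by
their six coordinates, which satisfy
\begin{align}
\lambda\eta_1^2+\mu(\eta_2^2-\lambda\eta_3^2)&=1-d,\label{e:1}\\
\lambda\xi_1\eta_1+\mu(\xi_2\eta_2-\lambda\xi_3\eta_3)&=0,\label{e:2}\\
\lambda\xi_1^2+\mu(\xi_2^2-\lambda\xi_3^2)&=a.\label{e:3}
\end{align}
Over an algebraic closure of $K$, every solution $\eta$ of \eqref{e:1}
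extends to a point of $Y$, since the plane orthogonal to $\eta$ is
nondegenerate. Thus $\eta_2,\eta_3\in K(Y)$ are algebraically independent
over $K$. In particular $\eta_3\ne0$ and
$1+\mu_1(\eta_2^2-\lambda\eta_3^2)\ne0$.

We may therefore solve \eqref{e:1} linearly for $d$, then \eqref{e:2} for
$\xi_3$, and read off $a$ from \eqref{e:3}. This gives
\[
K(Y)=k'(\eta_1,\eta_2,\eta_3,\xi_1,\xi_2).
\]
The transcendence degree of $K(Y)$ over $k'$ is $2+3=5$. So $K(Y)$ is
rational over $k'$, and hence over $k$.

\medskip
Step 3. Let $X$ be as in Lemma \ref{l:Saltman}. By \eqref{e:two} the
index of $\alpha$ is at most $4$, so $\dim X\le3$. We compute
$K(X\times Y)$ in two ways. Since $K(Y)$ splits $\alpha$, it is rational
over $K(Y)$ by Theorem \ref{t:SB}(1), and so it is $k$-rational. Since
$K(X)$ splits $\alpha$, it is a rational function field
$K(X)(t_1,t_2,t_3)$ by Step 2.

By Lemma \ref{l:Saltman}, $k(\widehat{S_n})\simeq K(X)(t_1,\dots,t_r)$
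with $r=2\cdot n!-n-\dim X\ge3$. This field is rational over the
$k$-rational field $K(X)(t_1,t_2,t_3)$, so it is $k$-rational. \qed

\section{Other fields and other double covers}

Steps 2 and 3 of Section 4 apply whenever the Brauer class has the shape
\eqref{e:two}. Part (1) of the next theorem is due to Plans
\cite{Pl1,Pl2}, who assumes $\ch k=0$ for $n=5$.

\begin{theorem}\label{t:other}
Let $\ch k\ne2$, and let $n=4$ or $5$.

{\rm(1)} The field $k(\widetilde{S_n})$ is $k$-rational.

{\rm(2)} If $-1$ is a sum of two squares in $k(\sqrt2)$, then
$k(\widehat{S_n})$ is $k$-rational.
\end{theorem}

\begin{proof}
The computation of $w_2(q)$ and formula \eqref{e:alpha} did not use the
hypothesis on $k(\zeta_8)$. For (1), Theorem \ref{t:Serre} gives
$\alpha(\widetilde{S_n})=(a,1-d)+(-2,-d)$. For (2), we may assume
$\sqrt2\notin k$ by Theorem \ref{t:main}. As $k(\sqrt2)$ splits
$(-1,-1)$, we have $(-1,-1)=(2,c)$ for some $c\in k^\times$. Hence
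$\alpha(\widehat{S_n})=(a,1-d)+(2,cd)$.
\end{proof}

Part (2) applies to $k=\mathbb{Q}(\sqrt{-3})$. So Theorem \ref{t:neg}
does not extend to every field $k$ for which $k(\zeta_8)/k$ is not
cyclic. See \cite{HKY} for negative results over fields other than
$\mathbb{Q}$.

Kang and Zhou \cite[Section 1]{KZ} ask whether Theorem \ref{t:KZ} has
analogues for $SL_2(\mathbb{F}_7)$ and $SL_2(\mathbb{F}_9)$. The second
group is the preimage of $A_6$ in $\widetilde{S_6}$, and Theorem
\ref{t:trace} handles it.

\begin{theorem}
If $\ch k\ne2$ and $k(\zeta_8)/k$ is cyclic, then $k(SL_2(\mathbb{F}_9))$
is $k$-rational.
\end{theorem}

\begin{proof}
Take $n=6$ and $K'=E^{A_6}$. The proof of Lemma \ref{l:Saltman} is valid
for any transitive subgroup of $S_n$, so it applies to $A_6$ with $K'$ in
place of $K$. By Theorem \ref{t:Serre} the class to be split is
$w_2(q)\in\Br(K')$. As in \eqref{e:split}, with $R_0$ now cubic, $q$ is
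the trace form of $R_0[T]/(T^2+u)$, that is, of the polynomial
\[
h=T^6-c_1T^4+c_2T^2-c_3=\prod_{i=1}^3(T^2-\theta_i^2).
\]
Its determinant is $c_3$ modulo squares. So $K'=K(\sqrt{c_3})=K_4(b_2,b_4)$,
where $K_4=k(c_1,c_2,\theta_1\theta_2\theta_3,b_0)$.

Let $S_4$ act on $k(\theta_1,\theta_2,\theta_3,b_0)$ by permutations and
even sign changes of the $\theta_i$. The fixed field is $K_4$. This group
permutes the four independent variables
$b_0\pm\theta_1\pm\theta_2\pm\theta_3$ with an even number of minus
signs, so $K_4$ is a copy of the field $K$ for $n=4$. The action on the
six roots of $h$ embeds $S_4$ in $A_6$. All involutions of $A_6$ have
lifts of order $4$, so the preimage of $S_4$ is $\widehat{S_4}$. Theorem
\ref{t:Serre}, applied to $h$ over $K_4$, shows that $w_2(q)$ is the
image of $\alpha(\widehat{S_4})\in\Br(K_4)$ in $\Br(K')$. It therefore has
the shape \eqref{e:two}, and Steps 2 and 3 of Section 4 finish the proof.
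\end{proof}

\end{document}
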